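\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mF}{\mathbb F}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\umF}{\underline{\mF}}
\newcommand{\umZ}{\underline{\mZ}}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bxi}{\bar\xi}
\newcommand{\btau}{\bar\tau}

\title{An elementary proof of the splitting of the $ku_{\mathbb R}$-cooperations algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Petersen and Tatum showed that, after $2$-completion, $ku_\mR\wedge ku_\mR$ is a wedge of $ku_\mR$-modules induced from $C_2$-equivariant integral Brown--Gitler spectra. They did so by computing the $E_2$-page of a trigraded Adams spectral sequence and proving that it collapses. We give a short proof with no spectral sequences and no Ext computations. Duality splits off the Eilenberg--MacLane summands, and what remains on each side is identified by lifting generators and relations from homology to homotopy.
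\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Adams spectral sequences based on connective $K$-theory are computable because the relevant smash powers break into small pieces. Adams analyzed $ku\wedge ku$ through the action of the Milnor primitives $Q_0,Q_1$ on $H_*ku$ \cite[Part III, \S\S16--17]{Ada74}. Splittings in terms of integral Brown--Gitler spectra were obtained by Mahowald for $ko$ \cite{Mah81} and by Kane at odd primes \cite{Kan81}; see also \cite{Lel84}.

Li, Petersen and Tatum constructed $C_2$-equivariant integral Brown--Gitler spectra $\cB_0(k)$ in \cite{LPT25a}, and proved the corresponding splitting for connective Real $K$-theory in \cite{LPT25b}. Their proof develops equivariant Margolis homology, computes the Ext groups between all equivariant lightning flash modules, including the contributions of the negative cone, and then excludes differentials in a relative Adams spectral sequence. Morris, Petersen and Tatum carried this method over to motivic spectra \cite{MPT25}. We know of no other proof of the equivariant splitting. The purpose of this paper is to show that none of these computations is needed for it.

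\subsection{Main results}
We prove the main theorem of \cite{LPT25b}.

\begin{thm*}[Theorem \ref{thm:main}]
After $2$-completion there is an equivalence of $ku_\mR$-modules
\[
ku_\mR\wedge ku_\mR\simeq\bigvee_{k\geq0}ku_\mR\wedge\Sigma^{k\rho}\cB_0(k).
\]
\end{thm*}

Both sides have free equivariant homology on generators in the same degrees, and the classical operations $Q_0,Q_1$ act in the same way on their underlying homology. Theorem \ref{thm:rigid} says that this information determines the module. Once the Eilenberg--MacLane summands are removed, each lightning flash in homology gives a string of homotopy classes which satisfy
\[
v\,x_{t-1}=2\,x_t
\]
modulo $(2,v)^2$, where $v$ is the Bott class. A telescoping argument (Lemma \ref{lem:correct}) corrects the classes so that these relations hold exactly, and the corrected classes define the required equivalence. The argument also gives the degrees of the Eilenberg--MacLane summands (Corollary \ref{cor:explicit}).

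The equivariant inputs are the four published results stated in Section \ref{sec:inputs}. We use no result of \cite{LPT25b}. Nor do we use the nonequivariant splitting or the computation of $\pi_\star ku_\mR$.

Several ideas come from earlier work. We follow \cite{LPT25b} in using relative homology and in treating free summands and lightning flashes separately. The algebra in Section \ref{sec:classical} is classical \cite{AM71,Ada74,Kan81}. Proposition \ref{prop:free} is a version of Margolis's splitting theorem \cite{Mar74}; versions for modules are proved with Adams spectral sequences in \cite{LPT25b,DKS26}. Working in degrees $*\rho$, next to a gap in the coefficients, is the idea behind strongly even spectra \cite{HM17,Gre18}. Recognizing a $K$-theory module from a presentation of its homotopy is also a familiar technique \cite{Wol98}.

\subsection{Outline of the paper}
Section \ref{sec:classical} decomposes the classical homology of $ku$. Section \ref{sec:prelim} collects equivariant background. Section \ref{sec:homology} compares the homology of the two sides, and Section \ref{sec:splitting} constructs the splitting.

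\subsection{Notation}
\begin{enumerate}
\item We work in genuine $C_2$-spectra and put $R=ku_\mR$ and $H=H\umF_2$. The underlying spectrum of $X$ is $X^e$, and \emph{restriction} is the map $\pi_\star X\to\pi_*X^e$. For nonequivariant spectra, $H_*$ is mod $2$ homology.
\item Degrees in $RO(C_2)$ are written $n\rho+c$, where $\rho$ is the regular representation. We call $2n+c$ the \emph{dimension} and, as in motivic homotopy theory, $c$ the \emph{Chow degree}.
\item A \emph{graded vector space} is an $RO(C_2)$-graded $\mF_2$-vector space which is finite in each degree and concentrated in degrees with $n,c\geq0$. For such an $N$, we write $H[N]$ for the wedge of suspensions of $H$ with $\pi_\star H[N]=H_\star\otimes N$.
\item $E$ is the exterior algebra over $\mF_2$ on $Q_0$ and $Q_1$. An \emph{$E$-module} is a graded vector space on which $E$ acts, with $Q_0$ lowering degree by $1$ and $Q_1$ by $\rho+1$.
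\item For an $R$-module $M$ we put $H^R_\star M=\pi_\star(H\wedge_RM)$. The \emph{underlying homology} of $M$ is $\pi_*(H\mF_2\wedge_{ku}M^e)$. For $M=R\wedge X$ these are $H_\star X$ and $H_*X^e$.
\end{enumerate}

\section{Underlying nonequivariant homology}\label{sec:classical}

\subsection{Brown--Gitler modules}
Let $A_*=\mF_2[\zeta_1,\zeta_2,\ldots]$ be the dual Steenrod algebra, where the $\zeta_i$ are the conjugates of Milnor's generators. Put $\bxi_i=\zeta_i^2$ for $i\geq1$ and $\btau_j=\zeta_{j+1}$ for $j\geq0$. By a \emph{monomial} we mean a product of $\bxi_i$'s and distinct $\btau_j$'s. The monomials form a basis of $A_*$. We give each a degree and a weight by summing over its factors, where
\[
|\bxi_i|=(2^i-1)\rho,\qquad|\btau_i|=(2^i-1)\rho+1,\qquad \mathrm{wt}(\bxi_i)=\mathrm{wt}(\btau_i)=2^i.
\]

Recall that $H_*H\mZ\subset A_*$ is spanned by the monomials not involving $\btau_0$, and that $P:=H_*ku$ is spanned by those involving neither $\btau_0$ nor $\btau_1$. The Milnor primitives act as derivations, with
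\begin{equation}\label{eq:Q}
Q_0\bxi_i=Q_1\bxi_i=0,\qquad Q_0\btau_j=\bxi_j,\qquad Q_1\btau_j=\bxi_{j-1}^2\qquad(j\geq1,\ \bxi_0=1);
\end{equation}
see \cite[Part III, \S16]{Ada74}. Thus $H_*H\mZ$ and $P$ are $E$-modules in our graded sense. Let $B(k)\subset H_*H\mZ$ be spanned by the monomials of weight at most $k$, and let $P(k)\subset P$ be spanned by those of weight exactly $2k$. These are finite submodules, and $P=\bigoplus_{k\geq0}P(k)$.

\begin{lemma}\label{lem:shift}
There is an isomorphism of $E$-modules $\Sigma^{k\rho}B(k)\cong P(k)$.
\end{lemma}

\begin{proof}
For a monomial $m\in B(k)$ of weight $w$, let $m^+$ be obtained by raising every index by one. It has weight $2w$ and degree $|m|+w\rho$. So $\Sigma^{k\rho}m\mapsto\bxi_1^{k-w}m^+$ is a degree-preserving bijection of monomial bases. It respects \eqref{eq:Q}. In particular the only formula that lowers weight, $Q_1\btau_1=1$, corresponds to $Q_1\btau_2=\bxi_1^2$.
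\end{proof}

\subsection{Lightning flashes}

\begin{definition}
For $0\leq s\leq e$, the \emph{lightning flash} $L[s,e]$ is the $E$-module with basis $x_t$ in degree $t\rho$ for $s\leq t\leq e$ and $y_t$ in degree $t\rho+1$ for $s<t\leq e$, where
\[
Q_0y_t=x_t,\qquad Q_1y_t=x_{t-1},\qquad Q_0x_t=Q_1x_t=0.
\]
\end{definition}

Its $Q_0$-homology is spanned by $x_s$ and its $Q_1$-homology by $x_e$.

\begin{proposition}\label{prop:flash}
$P(k)$ is the direct sum of $L[k,k+\nu_2(k!)]$ and a free $E$-module.
\end{proposition}

\begin{proof}
By \eqref{eq:Q} and the K\"unneth formula,
\[
H(P;Q_0)=\mF_2[\bxi_1],\qquad H(P;Q_1)=\mF_2[\bxi_1,\bxi_2,\ldots]/(\bxi_1^2,\bxi_2^2,\ldots).
\]
In weight $2k$ the first is spanned by $\bxi_1^k$. The second is spanned by the unique square-free product of $\bxi_i$'s of that weight. This product has $\alpha(k)$ factors, where $\alpha(k)$ is the sum of the binary digits of $k$.

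Start with $x_k=\bxi_1^k$. As long as $x_{t-1}$ can be written as $\bxi_{j-1}^2m$ with $j\geq2$, choose such an expression and put $y_t=\btau_jm$ and $x_t=\bxi_jm$. Each step lowers the number of factors by one, so we reach the square-free product after $k-\alpha(k)=\nu_2(k!)$ steps. This gives an inclusion $L[k,k+\nu_2(k!)]\subset P(k)$ whose quotient $F$ has no $Q_0$- or $Q_1$-homology.

It remains to show that $F$ is free, since then the extension splits. The exact sequence $0\to Q_0F\to F\to Q_0F\to0$ gives an automorphism of degree $-\rho$ of the finite space $H(Q_0F;Q_1)$, which is therefore zero. Hence $F/Q_0F\cong Q_0F$ is free over $\mF_2[Q_1]/Q_1^2$, say of rank $r$. Homogeneous lifts of a basis generate $F$, and they do so freely because $\dim F=4r$.
\end{proof}

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{Results from the literature}\label{sec:inputs}
The spectrum $R$ is the connective cover of Atiyah's Real $K$-theory. It is a commutative ring spectrum with $R^e=ku$ and $\underline\pi_0R=\umZ$, so $H$ is a commutative $R$-algebra. We use the following facts.

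\begin{enumerate}
\item[(I)] \cite[Proposition 6.2]{HK01} We have $H_\star=\mF_2[a,u]\oplus NC$, where $|a|=-\rho+1$, $|u|=-\rho+2$, and $NC$ is a square-zero ideal concentrated in Chow degrees $\leq-4$. Restriction sends $u$ to $1$ and kills $a$ and $NC$. In particular
\begin{equation}\label{eq:gap}
H_{*\rho}=\mF_2\{1\},\qquad H_{*\rho-1}=H_{*\rho-2}=0.
\end{equation}

\item[(II)] \cite[Theorem 6.41]{HK01} As a left $H$-module, $H\wedge H\simeq H[A_*]$, with $A_*$ graded as in Section \ref{sec:classical}. The conjugates $\bxi_i,\btau_j\in H_\star H$ of the Hu--Kriz generators have the degrees given there, and restrict to the classes of the same names. (The last assertion follows from the definition of the generators by coactions on projective spaces.)

\item[(III)] \cite[Theorem 1.5]{Dug05} The Bott class $v\in\pi_\rho R$ satisfies $R/v\simeq H\umZ$.

\item[(IV)] \cite[Theorem 6.1]{LPT25a} The spectrum $\cB_0(k)$ is connective. It has a map to $H\umZ_2$ whose composite with $H\umZ_2\to H$ identifies $H_\star\cB_0(k)$ with the free $H_\star$-submodule of $H_\star H$ on the monomials of weight at most $k$ not involving $\btau_0$.
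\end{enumerate}

Fact (IV) is the defining property of the spectra in the theorem. We index them as in \cite{LPT25b}, so $\cB_0(k)$ is the spectrum $B_0(\lfloor k/2\rfloor)$ of \cite{LPT25a}, and $\cB_0(0)=\cB_0(1)=S^0$.

\subsection{The cell structure of $H$}\label{sec:cells}
By (III), $H\simeq R/2\wedge_RR/v$ as $R$-modules under $R$. Thus $H\wedge_RM=M/(2,v)$, and $H$ has four $R$-cells, in degrees $0$, $1$, $\rho+1$ and $\rho+2$. This has the following consequences.

\begin{enumerate}
\item[(a)] $H$ is a dualizable $R$-module, with dual $DH\simeq\Sigma^{-\rho-2}H$.

\item[(b)] Put $T=S^0\vee S^1\vee S^{\rho+1}\vee S^{\rho+2}$. If $C$ is a commutative $R$-algebra with $2=v=0$ in $\pi_\star C$, then $C\wedge_RH\simeq C\wedge T$ as $C$-modules under $C$. By \eqref{eq:gap} this applies to $C=H$.

\item[(c)] The Bocksteins of the two smash factors are $R$-module maps $Q_0\colon H\to\Sigma H$ and $Q_1\colon H\to\Sigma^{\rho+1}H$. Their underlying maps are $\mathrm{Sq}^1$ and the first $k$-invariant of $ku/2$, which are the classical Milnor primitives. So $Q_0$ and $Q_1$ act naturally on $H_\star^RM$ and on underlying homology, and they commute with restriction.

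\item[(d)] The three lower cells form the cofiber $H'$ of $(2,v)\colon R\vee\Sigma^\rho R\to R$, and $H/H'\simeq\Sigma^{\rho+2}R$. On $H'$, the map $Q_i$ is by construction the collapse onto the cell $\Sigma^{i\rho+1}R$ followed by the unit $R\to H$.
\end{enumerate}

\subsection{Connectivity and completion}\label{sec:completion}
Let $M$ be a connective $R$-module. Since $\Sigma^\rho$ raises connectivity, $\pi_{t\rho+c}M=0$ when $t<0$ and $c\leq0$. For the same reason, if $v\colon\Sigma^\rho M/2\to M/2$ is an equivalence then $M/2\simeq0$. Hence a map of connective $R$-modules which becomes an equivalence under $H\wedge_R-$ is an equivalence after $2$-completion.

Completion preserves connectivity and does not change $H\wedge_RM$. The homotopy groups of a $2$-complete spectrum are Ext-$2$-complete \cite[\S2]{Bou79}. Such groups are $\mZ_2$-modules, are closed under cokernels, and vanish if they are $2$-divisible.

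\section{$C_2$-equivariant homology results}\label{sec:homology}

\subsection{Recognizing a basis}
The next lemma lets us do our homology calculations on underlying spectra. It resembles \cite[Lemma 2.8]{BW18}, with knowledge of the degrees taking the place of a hypothesis on geometric fixed points.

\begin{lemma}\label{lem:basis}
Let $N$ be a graded vector space. A map of $H$-modules $f\colon H[N]\to H[N]$ is an equivalence if its underlying map is.
\end{lemma}

\begin{proof}
Consider $f$ as an endomorphism of $H_\star\otimes N$. Since $a$ and $u$ have positive Chow degree, modulo $NC$ we have $f=f_0+f_1$, where $f_0$ comes from a degree-preserving endomorphism of $N$, and $f_1$ sends each homogeneous element of $N$ to an $\mF_2[a,u]$-combination of elements of smaller Chow degree.

The underlying map is obtained by setting $a=0$ and $u=1$. In each dimension it is a finite block triangular matrix whose diagonal blocks are given by $f_0$. So $f_0$ is invertible. The Chow degrees in $N$ are nonnegative, so $f_0^{-1}f_1$ is locally nilpotent, and $f$ is invertible modulo $NC$. Since $NC^2=0$, it is invertible.
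\end{proof}

\subsection{The homology of the two sides}

\begin{definition}
A connective $R$-module $M$ \emph{realizes} an $E$-module $N$ if there is an equivalence of $H$-modules $H[N]\simeq H\wedge_RM$ such that the induced isomorphism from $N$ to the underlying homology of $M$ is $E$-linear.
\end{definition}

In this situation we regard elements of $N$ both as classes in $H_\star^RM$ and as classes in underlying homology. We do not require $N\subset H_\star^RM$ to be closed under the equivariant $Q_i$.

\begin{proposition}\label{prop:realize}
Both $R\wedge R$ and $\bigvee_{k\geq0}R\wedge\Sigma^{k\rho}\cB_0(k)$ realize $P$.
\end{proposition}

\begin{proof}
By (IV) and (II), $H\wedge\cB_0(k)\simeq H[B(k)]$, and the underlying map of $\cB_0(k)\to H$ induces the inclusion $B(k)\subset A_*$. So $R\wedge\cB_0(k)$ realizes $B(k)$, and the wedge realizes $P$ by Lemma \ref{lem:shift}.

For $R\wedge R$, we first check that $v=0$ in $H_\star R$. Since $2$ acts as zero on $H\wedge H\umZ$, the map $H\wedge H\umZ\to H\wedge H$ has a retraction. This sends $\btau_1$ to a class which restricts to $\zeta_2\in H_3H\mZ$. As $H_3ku=0$, that class has nonzero boundary in the exact sequence
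\[
H_{\rho+1}H\umZ\xrightarrow{\ \partial\ }H_0R\xrightarrow{\ v\ }H_\rho R.
\]
But $H_0R=\mF_2$, because $\umF_2\mathbin{\square}\umZ=\umF_2$. Hence $v\cdot1=0$.

Now (b), with $C=H\wedge R$, gives $H\wedge H\simeq H\wedge R\wedge T$. In particular $H\wedge R\to H\wedge H$ has a retraction. Apply it to the monomials in $H_\star H$ involving neither $\btau_0$ nor $\btau_1$. The resulting classes define a map of $H$-modules $\lambda\colon H[P]\to H\wedge R$. The restrictions of these monomials already lie in $H_*ku$, so the underlying map of $\lambda$ induces the identity of $P$. Thus
\[
H[A_*]\simeq H[P]\wedge T\xrightarrow{\ \lambda\wedge T\ }H\wedge R\wedge T\simeq H\wedge H\simeq H[A_*]
\]
is an underlying equivalence. By Lemma \ref{lem:basis} it is an equivalence, and so is its summand $\lambda$.
\end{proof}

\section{Splitting $ku_\mR\wedge ku_\mR$}\label{sec:splitting}

\subsection{Strategy}
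We compare any module realizing $P$ with an explicit model. Free summands of $P$ will contribute copies of $H$. A lightning flash $L[s,e]$ will contribute the $R$-module $K[s,e]$ defined by the cofiber sequence
\[
\bigvee_{s<t\leq e}\Sigma^{t\rho}R\xrightarrow{\ h_t\,\mapsto\,vg_{t-1}-2g_t\ }\bigvee_{s\leq t\leq e}\Sigma^{t\rho}R\longrightarrow K[s,e],
\]
where $h_t$ and $g_t$ are the generators of the two free modules. To map $K[s,e]$ to $M$, we need only find classes $x_t\in\pi_{t\rho}M$ with $vx_{t-1}=2x_t$.

\subsection{Eilenberg--MacLane summands}

\begin{proposition}\label{prop:free}
Suppose that $M$ realizes $F\oplus L$, where $F$ is a free $E$-module. Then $M\simeq H[Q_0Q_1F]\vee M'$ as $R$-modules, where $M'$ realizes $L$.
\end{proposition}

\begin{proof}
Let $z$ run over a homogeneous $E$-basis of $F$. The class $z\in\pi_{|z|}(H\wedge_RM)$ is adjoint to an $R$-module map $f_z\colon\Sigma^{|z|}DH\to M$, and $H\wedge_Rf_z$ sends the coevaluation class to $z$. By (a) and (b), $H\wedge_R\Sigma^{|z|}DH\simeq H[Ez]$. So the image of $f_z$ in underlying homology has rank at most $4$ over $\mF_2$. It contains $z$ and is closed under $Q_0$ and $Q_1$, so it equals $Ez$.

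Put $W=\bigvee_z\Sigma^{|z|}DH\simeq H[Q_0Q_1F]$. The sum $f\colon W\to M$ of the $f_z$ maps the underlying homology of $W$ isomorphically onto $F$. By Lemma \ref{lem:basis}, the map
\[
(H\wedge_RW)\vee H[L]\longrightarrow H\wedge_RM
\]
is an equivalence. Hence the cofiber $M'$ of $f$ realizes $L$. Finally, the composite
\[
M\longrightarrow H\wedge_RM\longrightarrow H\wedge_RW\longrightarrow W
\]
of the unit, the projection, and the action of $H$ on $W$ is a retraction of $f$.
\end{proof}

\subsection{Lifting generators and relations}
Let $L=\bigoplus_jL[s_j,e_j]$, with basis $x_{j,t},y_{j,t}$, and let $M$ be a $2$-complete $R$-module realizing $L$. Put $\Pi_t=\pi_{t\rho}M$. Then $\Pi=\bigoplus_{t\geq0}\Pi_t$ is a graded $\mZ_2[v]$-module. Let $\fm=(2,v)$.

Since $L$ lies in Chow degrees $0$ and $1$, \eqref{eq:gap} gives
\begin{equation}\label{eq:gapM}
H^R_{*\rho}M=\mF_2\{x_{j,t}\},\qquad H^R_{*\rho-1}M=0.
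\end{equation}
In particular, restriction is injective on $H^R_{*\rho}M$. So the formulas $Q_0y_{j,t}=x_{j,t}$ and $Q_1y_{j,t}=x_{j,t-1}$ hold in $H_\star^RM$.

\begin{proposition}\label{prop:lift}
The unit $M\to H\wedge_RM$ induces an isomorphism $\Pi/\fm\Pi\cong H^R_{*\rho}M$. Any lifts $\tilde x_{j,t}\in\Pi_t$ of the $x_{j,t}$ generate $\Pi$ over $\mZ_2[v]$, and satisfy
\begin{equation}\label{eq:approx}
v\tilde x_{j,t-1}\equiv2\tilde x_{j,t}\pmod{\fm^2\Pi}\qquad(s_j<t\leq e_j).
\end{equation}
\end{proposition}

\begin{proof}
The cokernel of $v$ on $\pi_{*\rho-1}(M/2)$ injects into $H^R_{*\rho-1}M=0$. As $\pi_{t\rho-1}(M/2)$ vanishes for $t<0$, it vanishes for all $t$. Then $\pi_{t\rho-1}M$ is $2$-divisible, hence also zero. The long exact sequences for $2$ and $v$ now give $\pi_{*\rho}(M/2)=\Pi/2$ and $H^R_{*\rho}M=\Pi/\fm\Pi$.

By induction on $t$, the finitely many elements $v^b\tilde x_{j,t-b}$ span $\Pi_t/2$. By completeness they generate $\Pi_t$ over $\mZ_2$.

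For the relations we use (d). The class $y_{j,t}$ lifts to $\pi_{t\rho+1}(H'\wedge_RM)$, because the obstruction lies in $\pi_{t\rho+1}\Sigma^{\rho+2}M=\pi_{(t-1)\rho-1}M=0$. Collapsing the bottom cell of $H'$ sends this lift to a pair $(p,q)\in\Pi_t\oplus\Pi_{t-1}$ with $2p+vq=0$. The images of $p$ and $q$ in $H^R_{*\rho}M$ are $Q_0y_{j,t}$ and $Q_1y_{j,t}$. Hence $p\equiv-\tilde x_{j,t}$ and $q\equiv\tilde x_{j,t-1}$ modulo $\fm\Pi$, where signs do not matter. This proves \eqref{eq:approx}.
\end{proof}

\subsection{Correcting the generators}
Call the intervals $[s_j,e_j]$ \emph{unnested} if $s_j>s_i$ implies $e_j\geq e_i$. Under this condition an error in one relation can be moved along its lightning flash until it drops off one of the two ends.

\begin{lemma}\label{lem:correct}
If the intervals are unnested, the lifts in Proposition \ref{prop:lift} can be chosen so that $v\tilde x_{j,t-1}=2\tilde x_{j,t}$ for all $j$ and all $s_j<t\leq e_j$.
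\end{lemma}

\begin{proof}
Start with any lifts, and put $G^r=\fm^r\Pi/\fm^{r+1}\Pi$. Let $s_j\leq t\leq e_j+r$. By \eqref{eq:approx}, the elements $2^{r-b}v^b\tilde x_{j,t-b}$ with $0\leq b\leq r$ and $s_j\leq t-b\leq e_j$ all have the same class $z^r_{j,t}\in G^r_t$. These classes span $G^r$, and
\[
2z^r_{j,t}=z^{r+1}_{j,t},\qquad vz^r_{j,t}=z^{r+1}_{j,t+1}.
\]

Fix one interval $[s,e]=[s_i,e_i]$ and consider
\[
d\colon\bigoplus_{s\leq n\leq e}\Pi_n\longrightarrow\bigoplus_{s<n\leq e}\Pi_n,\qquad(dp)_n=vp_{n-1}-2p_n.
\]
We claim that the induced map $\bigoplus_{s\leq n\leq e}G^r_n\to\bigoplus_{s<n\leq e}G^{r+1}_n$ is onto. It suffices to hit a vector with entry $z^{r+1}_{j,t}$ in position $t$ and zeros elsewhere, where $s<t\leq e$ and $s_j\leq t\leq e_j+r+1$.
\begin{itemize}
\item If $s_j\leq s$, take $p_n=z^r_{j,n}$ for $s\leq n<t$, and $p_n=0$ otherwise. These classes are defined because $s_j\leq n\leq t-1\leq e_j+r$.
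\item If $s_j>s$, take $p_n=-z^r_{j,n}$ for $t\leq n\leq e$, and $p_n=0$ otherwise. These classes are defined because $s_j\leq t\leq n\leq e\leq e_j$.
\end{itemize}
In both cases the terms of $dp$ cancel except in position $t$, where we get $z^{r+1}_{j,t}$. This proves the claim.

The vector $\tilde x=(\tilde x_{i,n})_n$ has $d\tilde x\equiv0$ modulo $\fm^2\Pi$. By the claim, we can successively choose vectors $p^{(r)}$ with entries in $\fm^r\Pi$, for $r\geq1$, such that
\[
d(\tilde x+p^{(1)}+\cdots+p^{(r)})\equiv0\pmod{\fm^{r+2}\Pi}.
\]
Each $\Pi_n$ is finitely generated over $\mZ_2$, and $(\fm^r\Pi)_n\subset2^{r-n}\Pi_n$ for $r\geq n$. So the series converges to an element of $\ker d$ which is congruent to $\tilde x$ modulo $\fm\Pi$. Doing this for each $i$ gives the required lifts.
\end{proof}

\subsection{The splitting}

\begin{theorem}\label{thm:rigid}
Let $N=F\oplus\bigoplus_jL[s_j,e_j]$ be an $E$-module, where $F$ is free and the intervals are unnested. If $M$ realizes $N$, then after $2$-completion there is an equivalence of $R$-modules
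\[
M\simeq H[Q_0Q_1N]\vee\bigvee_jK[s_j,e_j].
\]
\end{theorem}

\begin{proof}
Note that $Q_0Q_1N=Q_0Q_1F$. By Proposition \ref{prop:free} we may assume that $F=0$, and we may replace $M$ by its $2$-completion. Let $K=\bigvee_jK[s_j,e_j]$. Lemma \ref{lem:correct} provides a map $\varphi\colon K\to M$ which sends the generators $g_{j,t}$ to lifts of the $x_{j,t}$.

Since $2$ and $v$ vanish in $H_\star$, we have $H\wedge_RK\simeq H[N]$. The underlying homology of $K$ has a basis given by the cells, namely $g_{j,t}$ in dimension $2t$ and $h_{j,t}$ in dimension $2t+1$. Over $H\mZ$ the boundary of the cell $h_{j,t}$ is $-2g_{j,t}$, so $Q_0h_{j,t}=g_{j,t}$. We have $\varphi_*g_{j,t}=x_{j,t}$, and therefore $Q_0\varphi_*h_{j,t}=Q_0y_{j,t}$. As $Q_0$ is injective on the odd-dimensional part of $N$, it follows that $\varphi_*h_{j,t}=y_{j,t}$.

Thus $H\wedge_R\varphi$ is an underlying equivalence, and hence an equivalence by Lemma \ref{lem:basis}. By Section \ref{sec:completion}, $\varphi$ is an equivalence after $2$-completion.
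\end{proof}

\begin{theorem}\label{thm:main}
After $2$-completion there is an equivalence of $ku_\mR$-modules
\[
ku_\mR\wedge ku_\mR\simeq\bigvee_{k\geq0}ku_\mR\wedge\Sigma^{k\rho}\cB_0(k).
\]
\end{theorem}

\begin{proof}
Both sides realize $P$, by Proposition \ref{prop:realize}. By Proposition \ref{prop:flash}, $P$ is the sum of a free module and the lightning flashes $L[k,k+\nu_2(k!)]$ for $k\geq0$. Both endpoints increase with $k$, so the intervals are unnested. Theorem \ref{thm:rigid} now identifies the two sides with the same module.
\end{proof}

The model can be written out, for the whole module and for each summand.

\begin{cor}\label{cor:explicit}
After $2$-completion there are equivalences of $ku_\mR$-modules
\begin{align*}
ku_\mR\wedge ku_\mR&\simeq H[Q_0Q_1P]\vee\bigvee_{k\geq0}\Sigma^{k\rho}K[0,\nu_2(k!)],\\
ku_\mR\wedge\cB_0(k)&\simeq H[Q_0Q_1B(k)]\vee K[0,\nu_2(k!)].
\end{align*}
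\end{cor}

\begin{proof}
Apply Theorem \ref{thm:rigid} to $P$ and to $B(k)\cong\Sigma^{-k\rho}P(k)$.
\end{proof}

\end{document}
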